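\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\oD}{\overline{\mathbb{D}}}
\newcommand{\pD}{\partial\mathbb{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Prescribed curvatures of arbitrary sign on the disk]{Conformal Metrics on the Disk with Prescribed Curvatures of Arbitrary Sign: Compactness and Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Prescribed curvature problem, blow-up analysis, Leray--Schauder degree.}
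\subjclass[2020]{35J25, 35B44, 58J32}

\begin{abstract}
We consider conformal metrics on the disk with given Gaussian curvature $K$ and boundary geodesic curvature $h$. Under explicit generic conditions, and with no restriction on the signs of $K$ and $h$, we prove that the set of all solutions is compact and we compute its Leray--Schauder degree. The resulting index-counting criterion contains the recent existence theorem of L\'opez-Soriano, Reyes-S\'anchez and Ruiz for $K<0$, which corresponds to index count zero. The main step is an a priori bound on area and length that needs no information on the Morse index. It is obtained from the Schwarzian of the metric and an oscillation argument along the boundary.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\Sigma,\tilde g)$ be a compact surface. The question of which functions are Gaussian curvatures of conformal metrics $e^u\tilde g$ goes back to Berger and Kazdan--Warner \cite{Be,KW}. On the sphere it is Nirenberg's problem, where solvability is governed by a count of critical points of the prescribed function \cite{CY,CGY}. If $\Sigma$ has a boundary, one prescribes its geodesic curvature as well, see \cite{Br,Ch,LMR}. For the unit disk the equation is
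\begin{equation}\label{P}
\begin{cases}
-\Delta u=2K(x)e^u&\text{in }\D,\\
\partial_\nu u+2=2h(x)e^{u/2}&\text{on }\pD.
\end{cases}
\end{equation}
Throughout, $K\in C^2(\oD)$ and $h\in C^2(\pD)$. Let $H$ be the harmonic extension of $h$, let $h_+=\max\{h,0\}$, and set
\[
\Phi=H+\sqrt{H^2+K},\qquad \Gamma=\{p\in\pD:\ K(p)+h_+(p)^2>0\}.
\]
The function $\Phi$ is positive and $C^1$ near $\Gamma$. If $K<0$, then $\Gamma=\{\mathfrak D>1\}$, where $\mathfrak D=h/\sqrt{|K|}$.

Jevnikar, L\'opez-Soriano, Medina and Ruiz \cite{JLMR} showed that solutions of \eqref{P} can only blow up at a zero of $\nabla\Phi$ on $\pD$, provided that the mass
\[
\rho(u)=\int_\D e^u+\int_{\pD}e^{u/2}
\]
stays bounded. For positive curvatures this bound is a consequence of the Gauss--Bonnet formula. When $K,h\ge0$ and one of them is strictly positive, Ruiz \cite{R} proved existence if $\nabla\Phi$ has nonzero degree. Other results for nonnegative curvatures are in \cite{CL,CR,S}. Very recently, Li, Liu, Liu and Zhu \cite{LLLZ} found a solution if $K>0$, $h>0$ or $h\equiv0$, and $\partial_\nu\Phi<0$ at a maximum point of $\Phi|_{\pD}$.

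When $K<0$ the mass may diverge. L\'opez-Soriano, Malchiodi and Ruiz \cite{LMR} described the singular set for solutions of bounded Morse index, and asked whether this bound is needed. Building on their work, L\'opez-Soriano, Reyes-S\'anchez and Ruiz treated symmetric curvatures in \cite{LRR1}. In \cite[Theorem 1.1]{LRR2} they proved, without symmetry, that \eqref{P} is solvable if $K<0$ and
\begin{itemize}
\item[$(a)$] $\min_{\pD}h>\max_{\pD}\sqrt{|K|}$;
\item[$(b^\pm)$] $\pm\partial_\nu\Phi>0$, with one fixed sign, at all zeros of $\partial_\tau\Phi$ on $\pD$.
\end{itemize}
Under $(b^-)$ they also allow $\mathfrak D$ to cross the value $1$ transversally \cite[Theorem 2.1]{LRR2}. To our knowledge these are the best results for $K<0$. Degree theory was not available there, for lack of a bound valid for all solutions.

In this paper we prove such a bound, for curvatures of any sign. We assume:
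\begin{equation}\tag{N}\label{N}
\begin{cases}
\nabla K\neq0&\text{at the points of $\D$ where }K=0,\\
h\,\partial_\tau K\ne0&\text{at the points of $\pD$ where }K=0,\\
\partial_\tau(h^2+K)\ne0&\text{at the points of $\pD$ where $h>0$ and }h^2+K=0.
\end{cases}
\end{equation}
This condition is open and dense. For $K<0$ it only says that $1$ is a regular value of $\mathfrak D$. If moreover $\nabla\Phi\neq0$ on $\Gamma$, we define the one-dimensional Brouwer degree
\[
\iota(K,h)=\deg(-\partial_\tau\Phi,\Gamma^+,0),\qquad \Gamma^+=\{p\in\Gamma:\ \partial_\nu\Phi(p)>0\}.
\]
When $\Phi|_\Gamma$ has finitely many critical points, $\iota$ is the number of its local maxima in $\Gamma^+$ minus the number of its local minima in $\Gamma^+$.

\begin{theorem}\label{main}
Assume \eqref{N}, and that $\Gamma\neq\emptyset$ or $\max K>0$. Suppose that one of the following holds:
\begin{itemize}
\item[(A)] $\nabla\Phi\neq0$ on $\Gamma$, and $\iota(K,h)\neq1$;
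\item[(B)] $K<0$, and $\partial_\nu\Phi(p)<0$ at some point $p$ where $\Phi|_\Gamma$ attains its maximum.
\end{itemize}
Then \eqref{P} has a solution.
\end{theorem}

In case (A) we show that the solution set is compact and has degree $\iota-1$, so that generically there are at least $|\iota-1|$ solutions.

\begin{remark}
Condition $(a)$ implies \eqref{N} and $\Gamma=\pD$, and each of $(b^\pm)$ gives $\iota=0$. So (A) contains \cite[Theorem 1.1]{LRR2}, and under $(b^+)$ it replaces $(a)$ by the pointwise inequality $h>\sqrt{|K|}$. Either of (A), (B) contains \cite[Theorem 2.1]{LRR2}.

If $K\equiv-1$ and $h>1$, Hopf's lemma at the extrema of $h$ shows that neither $(b^+)$ nor $(b^-)$ can ever hold. On the other hand, for $K\equiv-1$ and $h=c+\cos m\theta$ with $c>0$, $c\neq2$, we have $\iota=m$. If $m\ge2$, every $C^2$-close pair is therefore solvable, generically with at least $m-1$ solutions.

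If $\Gamma=\pD$, then $1-\iota$ is the winding number of $\nabla\Phi$. Thus (A) extends the criterion of \cite{R} to negative and sign-changing curvatures; note however that \cite{R} also allows $K\geq0$ to have zeros, which \eqref{N} excludes. Case (B) is the counterpart for $K<0$ of the theorem of \cite{LLLZ}.
\end{remark}

\begin{remark}
The value $\iota=1$ has to be excluded in (A): for $m=1$ the example above has no solution, by the Kazdan--Warner identity \cite[Proposition 2.7]{JLMR}. The assumption that $\Gamma\ne\emptyset$ or $\max K>0$ cannot be dropped either, because there is no solution if $K\le-c^2$ and $h\le c$ for some $c>0$ \cite[Theorem 1.2]{LRR1}. Finally, large hyperbolic disks ($K=-1$, $h\downarrow1$) show that the mass bound fails without \eqref{N}.
\end{remark}

Our main tool is the Schwarzian $Q=u_{zz}-\frac12u_z^2$ of the metric, a classical object (see \cite{KR} for variable curvature). Although it is quadratic in $\nabla u$, it grows at most linearly in $\rho$. Along the boundary, $e^{-u/4}$ solves an Ermakov--Pinney equation \cite{Pi} whose potential is given by $Q$. Counting oscillations, we find that arcs on which $h^2+K>0$ have length $O(\rho^{3/4})$. This is the information that replaces the Morse index. Here we test with holomorphic fields, an idea taken from \cite{LMR}. The Schwarzian also controls the mass near $\{K=0\}$, which is usually done by moving planes \cite{ChL,DLR}; as in \cite{DLR}, we use a separate estimate for the negative part of $u$.

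To compute the degree we replace the total curvature $2\pi$ by $2\pi\kappa$. Under the hypotheses of Theorem \ref{main} the degree vanishes for $\kappa<0$, and it drops by one when $\kappa$ crosses $0$. As $\kappa\uparrow1$ some solutions escape, and we count them by a finite-dimensional reduction. This last step follows the subcritical approach of \cite{SZ,Li}; related reductions appear in \cite{CGY,BMP,R}. Case (B) combines the mountain pass of \cite{LMR,LRR2} with an energy comparison, as in \cite{LLLZ}.

Section \ref{s2} contains the precise statements and some preliminary material. In Section \ref{s3} we find the degree of the perturbed problems. The blow-up analysis is carried out in Section \ref{s4}, which does not depend on Section \ref{s3}. The main theorems are proved in Section \ref{s5}, and two computations are left to the Appendix.

\medskip
\textbf{Notation:} We identify $\R^2$ with $\mathbb C$. On $\pD$ we set $\nu(z)=z$, $\tau(z)=iz$, and a prime means $\partial_\tau$. We write $\bar u$ for the mean of $u$ on $\pD$, and give $H^1=H^1(\D)$ the norm $\|u\|^2=\int_\D|\nabla u|^2+\bar u^2$. Constants $c,C$ are positive, and are uniform for $(K,h)$ in bounded subsets of $C^2\times C^2$ in the a priori estimates.

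\section{Statement of the Main Results and Preliminaries}\label{s2}

Solutions of \eqref{P} are the critical points of $\I_1$, where
\[
\I_\kappa(u)=\int_\D\Big(\frac12|\nabla u|^2-2Ke^u\Big)+\int_{\pD}\big(2\kappa u-4he^{u/2}\big).
\]
By the Moser--Trudinger inequalities, $\I_\kappa$ is smooth on $H^1$ and $\nabla\I_\kappa$ is a compact perturbation of the identity. If its zeros form a bounded set, we denote by $d_\kappa(K,h)$ its Leray--Schauder degree on a large ball. We call $(K,h)$ \emph{admissible} if \eqref{N} holds and $\nabla\Phi\ne0$ on $\Gamma$. Observe that under \eqref{N}, $K\le0$ implies $K<0$.

Theorem \ref{main} follows from the next two results.

\begin{theorem}\label{degree}
If $(K,h)$ is admissible, the set of solutions of \eqref{P} is compact in $H^1$, and
\[
d_1(K,h)=\begin{cases}\iota(K,h)-1&\text{if }\Gamma\ne\emptyset\text{ or }\max K>0,\\0&\text{otherwise.}\end{cases}
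\]
For each $h$ there is a residual set of $K\in C^2(\oD)$ such that \eqref{P} has at least $|d_1(K,h)|$ solutions whenever $(K,h)$ is admissible.
\end{theorem}

\begin{theorem}\label{mp}
Assume \eqref{N}, $K<0$ and $\Gamma\ne\emptyset$. If $\partial_\nu\Phi(p)<0$ at a maximum point $p$ of $\Phi|_\Gamma$, then \eqref{P} has a solution.
\end{theorem}

\begin{lemma}\label{open}
The admissible pairs form an open set, on which $\iota$ is well defined and locally constant.
\end{lemma}

\begin{proof}
On the closed set $\{K+h_+^2\ge0\}\subset\pD$ consider $W=\Phi\nabla H+\frac12\nabla K$. It is jointly continuous in the point and in $(K,h)$, and $W=\sqrt{h^2+K}\,\nabla\Phi$ on $\Gamma$. Where $K+h_+^2=0$, we have $W\cdot\tau=\frac12\partial_\tau(K+h_+^2)\neq0$ by \eqref{N}. Hence the zeros of $\partial_\tau\Phi$ form a compact subset of $\Gamma$, on which $\partial_\nu\Phi\neq0$. For nearby pairs the zeros lie in a small neighborhood of this set. The claim follows from homotopy invariance.
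\end{proof}

\subsection{The perturbed problems}

For $\kappa\in[-1,1]$ we write $\e=1-\kappa$. The critical points of $\I_\kappa$ belong to $C^2(\oD)\cap C^3(\D)$ and solve
\begin{equation}\label{Pk}
-\Delta u=2Ke^u\ \text{ in }\D,\qquad \partial_\nu u+2\kappa=2he^{u/2}\ \text{ on }\pD.
\end{equation}
Integration and Green's representation give
\begin{equation}\label{GB}
\int_\D Ke^u+\int_{\pD}he^{u/2}=2\pi\kappa,\qquad \|\nabla u\|_{L^q}\le C_q(1+\rho(u))\quad(q<2).
\end{equation}
For a family of solutions bounded from above, elliptic estimates show that $u-\bar u$ is precompact in $H^1\cap C^0(\oD)$. If $\kappa$ stays away from $0$, then so is $u$, by \eqref{GB}. We shall often use $w=e^{-u/2}$, which satisfies
\begin{equation}\label{w}
w\Delta w-|\nabla w|^2=K\ \text{ in }\D,\qquad\partial_\nu w=\kappa w-h\ \text{ on }\pD.
\end{equation}

For $\phi>0$ and $\phi^2+k>0$, the function
\[
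V_{k,\phi}(x)=2\log\frac{2\phi}{\phi^2+k|x|^2}
\]
solves \eqref{P} with the constant curvatures $k$ and $h_\phi=(\phi^2-k)/(2\phi)$. Its area is $A_\phi=4\pi/(\phi^2+k)$ and its length is $L_\phi=\phi A_\phi$. For $p\in\Gamma$ we write $V_p=V_{K(p),\Phi(p)}$. In this case $h_\phi=h(p)$ and $\phi^2+k=2\phi\sqrt{h(p)^2+K(p)}$, so that
\begin{equation}\label{grad}
2A_\phi\nabla K(p)+4L_\phi\nabla H(p)=8\pi\nabla\log\Phi(p).
\end{equation}

For $a\in\D$ let $f_a(z)=\frac{z+a}{1+\bar az}$, $\sigma_a(z)=|1+\bar az|$, and
\[
T_au=u\circ f_a+2\log|f_a'|+4\e\log\sigma_a=u\circ f_a+2\kappa\log|f_a'|+2\e\log(1-|a|^2).
\]
Let $\J_a$ be the functional $\I_\kappa$ with $K,h$ replaced by
\[
K_a=\sigma_a^{-4\e}\,K\circ f_a,\qquad h_a=\sigma_a^{-2\e}\,h\circ f_a .
\]
The function $\log|f_a'|$ is harmonic, its normal derivative is $|f_a'|-1$, and $\int_{\pD}(1+|f_a'|)\log|f_a'|=0$. Green's formula then gives
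\begin{equation}\label{G}
\I_\kappa(T_a^{-1}v)=\J_a(v)-8\pi\kappa\e\log(1-|a|^2)=:G(a,v).
\end{equation}
To fix $a$ we use
\[
X=\Big\{v\in H^1:\int_{\pD}x_1v=\int_{\pD}x_2v=0\Big\},\qquad\Psi_u(z)=\hat u(z)+2\kappa\log(1-|z|^2),
\]
where $\hat u$ is the harmonic extension of $u|_{\pD}$. Since $\Psi_{T_au}-\Psi_u\circ f_a$ is constant,
\begin{equation}\label{center}
T_au\in X\iff\nabla\Psi_u(a)=0 .
\end{equation}

We can now state the result proved in Section \ref{s4}. It assumes no bound on the mass or on the Morse index. In particular, it answers the question of \cite{LMR} for problem \eqref{Pk} when $1$ is a regular value of $\mathfrak D$.

\begin{theorem}\label{blow}
Let $(K_n,h_n)\to(K,h)$ in $C^2\times C^2$, where $(K,h)$ satisfies \eqref{N}. Let $u_n$ solve \eqref{Pk} with data $K_n$, $h_n$ and $\kappa_n\in[-1,1]$, and suppose that $\max u_n\to+\infty$. Then $\kappa_n\to1$, and along a subsequence there are $a_n\in\D$, $a_n\to p\in\Gamma$, such that:
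\begin{itemize}
\item[(i)] $T_{a_n}u_n\in X$ and $T_{a_n}u_n\to V_p$ in $H^1$;
\item[(ii)] $\partial_\tau\Phi(p)=0$ and $\e_n/(1-|a_n|)\to\partial_\nu\log\Phi(p)$.
\end{itemize}
\end{theorem}

\subsection{Analytic tools}

For a solution of \eqref{Pk}, let $Q=u_{zz}-\frac12u_z^2$. Direct differentiation gives
\begin{equation}\label{Q}
Q_{\bar z}=-\tfrac12K_ze^u,\qquad w_{zz}=-\tfrac12Qw .
\end{equation}

\begin{lemma}\label{schw}
Let $u$ solve \eqref{Pk}. On $\pD$, the function $y=e^{-u/4}$ satisfies
\begin{equation}\label{EP}
\frac{y''}{y}=\frac12\Re(z^2Q)+\frac14\Big(Ke^u+(he^{u/2}+\e)^2-1\Big).
\end{equation}
For every $F\in C^1(\oD,\mathbb C)$,
\begin{equation}\label{Poh}
\int_{\pD}\Big[\Re(z^2Q)\,F\cdot\nu+\Big(h'e^{u/2}-\frac\e2u'\Big)F\cdot\tau\Big]+\frac12\int_\D e^u\,\nabla K\cdot F=2\Re\int_\D QF_{\bar z}.
\end{equation}
Moreover,
\begin{equation}\label{Qest}
\|Q\|_{L^{4/3}(\D)}\le C\big(\|\nabla K\|_\infty+\|h'\|_\infty+\e\big)(1+\rho(u)).
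\end{equation}
\end{lemma}

\begin{proof}
Write $z=e^{s+i\theta}$ and $U=u+2s$. Then
\[
4z^2Q=2+U_{ss}-U_{\theta\theta}-\tfrac12U_s^2+\tfrac12U_\theta^2-i\,(2U_{s\theta}-U_sU_\theta).
\]
At $s=0$ we have $U_s=2he^{u/2}+2\e$ and $U_{ss}=-u''-2Ke^u$. Since $8y''/y=-2u''+\frac12u'^2$, the real part is \eqref{EP}. The imaginary part gives $\Im(z^2Q)=-h'e^{u/2}+\frac\e2u'$. As $\bar zF=F\cdot\nu+iF\cdot\tau$ on $\pD$, identity \eqref{Poh} is the real part of $\int_{\pD}zQF\,d\theta=2\int_\D(QF)_{\bar z}$.

Given $g\in C_c^\infty(\D,\mathbb C)$, define as in \cite{V}
\[
F(z)=-\frac1\pi\int_\D\Big(\frac{g(\zeta)}{\zeta-z}+\frac{z^3\,\overline{g(\zeta)}}{1-z\bar\zeta}\Big)dA(\zeta).
\]
Then $F_{\bar z}=g$, and $\bar zF$ is purely imaginary on $\pD$. The Beurling transform and the Bergman projection are bounded on $L^4$, so $\|F\|_{W^{1,4}}\le C\|g\|_{L^4}$. By Stokes' theorem,
\begin{equation}\label{St}
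\Big|\int_{\pD}u'\,F\cdot\tau\Big|=\Big|\int_\D d\Im(\bar zF)\wedge du\Big|\le C\|\nabla u\|_{L^{4/3}}\|F\|_{W^{1,4}}.
\end{equation}
Now \eqref{Qest} follows by duality from \eqref{Poh}, \eqref{GB} and the embedding $W^{1,4}\subset L^\infty$.
\end{proof}

Let $\mathcal P$ be the space of real polynomials $\alpha|x|^2+b\cdot x+\gamma$. The next lemma is a Korn-type inequality.

\begin{lemma}\label{korn}
Let $x_0\in\oD$, $0<r\le1$ and $D_r=\D\cap B_r(x_0)$. For every real $w\in C^2(\oD)$ there is $P\in\mathcal P$ such that
\[
\|w-P\|_{L^\infty(D_r)}\le Cr^{1/2}\|w_{zz}\|_{L^{4/3}(D_r)},
\]
with an absolute constant $C$. A real distribution on a domain with $w_{zz}=0$ belongs to $\mathcal P$.
\end{lemma}

\begin{proof}
The matrix $M=D^2w-\frac12(\Delta w)\,\mathrm{Id}$ has norm proportional to $|w_{zz}|$, and $\nabla\Delta w=2\operatorname{div}M$. This proves the last assertion. The set $D_r$ is convex, has diameter at most $2r$, and contains a ball of radius $r/2$. On such sets every $g\in L^4$ of mean zero is the divergence of a field $Y\in W_0^{1,4}$ with $\|\nabla Y\|_{L^4}\le C\|g\|_{L^4}$ \cite[Section III.3]{Ga}. By duality, $\Delta w$ differs from its mean $4\alpha$ by at most $C\|M\|_{L^{4/3}}$ in $L^{4/3}$. Hence $\|D^2(w-\alpha|x|^2)\|_{L^{4/3}}\le C\|M\|_{L^{4/3}}$. Finally, on such sets a function $f$ is uniformly within $Cr^{1/2}\|D^2f\|_{L^{4/3}}$ of an affine function \cite[Section 4.3]{BS}.
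\end{proof}

\section{The degree of the perturbed problems}\label{s3}

By Theorem \ref{blow}, $d_\kappa(K,h)$ is defined when \eqref{N} holds and $\kappa\in[-1,1)\setminus\{0\}$. It takes one value $d_-$ for $\kappa<0$ and one value $d_+$ for $\kappa>0$. Both are invariant under deformations of $(K,h)$ that preserve \eqref{N}.

\begin{theorem}\label{sub}
Assume \eqref{N}. Then $d_+=-1$ if $\Gamma\ne\emptyset$ or $\max K>0$, and $d_+=0$ otherwise.
\end{theorem}

We need two lemmas.

\begin{lemma}\label{jump}
$d_+=d_--1$.
\end{lemma}

\begin{proof}
After a small perturbation we may assume $\bar h\neq0$. Write $u=s+\tilde u$ with $s=\bar u$. Then $\nabla\I_\kappa=(g_\kappa(s,\tilde u),\,\tilde u-\mathcal N(s,\tilde u))$, where $\mathcal N$ is compact and
\[
g_\kappa(s,\tilde u)=4\pi\kappa-2e^s\int_\D Ke^{\tilde u}-2e^{s/2}\int_{\pD}he^{\tilde u/2}.
\]
By Theorem \ref{blow} there is $R$ such that all solutions with $|\kappa|\le1/2$ satisfy $s<R$ and $\|\tilde u\|<R$. For $s\le0$ and $\|\tilde u\|\le R$ we have $\|\mathcal N\|\le Ce^{s/2}$. In this region, a zero of the homotopy $(g_\kappa(s,t\tilde u),\,\tilde u-t\mathcal N)$, $t\in[0,1]$, satisfies
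\[
\|\tilde u\|\le Ce^{s/2},\qquad \kappa=e^{s/2}(\bar h+o(1))\quad\text{as }s\to-\infty .
\]
Fix $s_0$ very negative, and then take $|\kappa|$ small. There are no zeros with $s=s_0$, so the degree of $\nabla\I_\kappa$ on $\{s>s_0\}$ does not depend on $\kappa$. For $\kappa\ne0$ the zeros of the homotopy have $s$ bounded from below. Hence the degree on $\{s<s_0\}$ is that of $g_\kappa(\cdot,0)$ on $(-\infty,s_0)$, namely $-\frac12(\sgn\bar h+\sgn\kappa)$.
\end{proof}

\begin{lemma}\label{neg}
If $\Gamma\ne\emptyset$ or $\max K>0$, then $d_-=0$.
\end{lemma}

\begin{proof}
Take $\kappa=-1$. At a maximum point of $w+|x|^2$, \eqref{w} gives $4w\le-K$ if the point is interior, and $w\le2-h$ otherwise. Hence $w\le C_0$ and $u\ge-C_1$, with constants depending only on lower bounds for $K$ and $h$. We shall increase one of the curvatures, preserving \eqref{N}, until no solution is left.

If $\max K>0$, replace $K$ by $K+t\chi$, where $\chi\ge0$ is smooth, supported in $\D\cap\{K>0\}$, and equal to $1$ on a ball $B$. The positive function $\varphi=1+u+C_1$ satisfies $-\Delta\varphi\ge2te^u\ge2te^{-C_1}\varphi$ in $B$. This is impossible when $2te^{-C_1}$ exceeds the first Dirichlet eigenvalue of $B$.

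Otherwise $K<0$. Take $p\in\Gamma$ and a cap $Y=\{x\in\oD:x\cdot p\ge1-r\}$ with $Y\cap\pD\subset\Gamma$. Replace $h$ by $h+t\chi$, where $\chi\ge0$ is supported in $\Gamma$ and equals $1$ on $Y\cap\pD$. Fix $M>\max\{C_0/r,\|K\|_\infty^{1/2}\}$. The function $w-M(1-x\cdot p)$ is positive at $p$ and negative on the chord of $Y$. Its maximum over $Y$ is not interior, since there we would have $0\ge w\Delta w=K+M^2$. So it lies on the arc, where $0\le-w-h-t+Mx\cdot p<M-t$. Thus there is no solution for $t\ge M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
The first case follows from Lemmas \ref{jump} and \ref{neg}. In the second, \eqref{N} gives $K<0$ in $\oD$ and $h<\sqrt{|K|}$ on $\pD$. Then $(K,th)$ satisfies \eqref{N} for $t\in[0,1]$. For $t=0$ and $\kappa>0$ there is no solution, by \eqref{GB}.
\end{proof}

\section{Blow-up analysis}\label{s4}

This section contains the proof of Theorem \ref{blow}. We let $u_n$ be as in its statement and pass to subsequences freely.

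\subsection{The bound on area and length}

\begin{proposition}\label{mass}
The sequence $\rho_n=\rho(u_n)$ is bounded.
\end{proposition}

The proof uses three lemmas, of which the first is the central one.

\begin{lemma}\label{sturm}
Let $u$ solve \eqref{Pk}, and let $J\subsetneq\pD$ be a closed arc on which $h^2+K\ge8c^2>0$. Then
\[
\int_Je^{u/2}\le C_c\,(1+\rho(u))^{3/4}.
\]
\end{lemma}

\begin{proof}
Let $\theta_0$ be the initial point of $J$, and set
\[
\vartheta(\theta)=c\int_{\theta_0}^\theta e^{u/2},\qquad\psi=y\sin\vartheta .
\]
Since $y^2\vartheta'=c$, we have $\psi''=(y''/y-c^2e^u)\psi$. By \eqref{EP},
\[
y''/y-c^2e^u\ge\tfrac12\Re(z^2Q)-C\quad\text{on }J.
\]
The function $\psi$ has $N=\lfloor\frac c\pi\int_Je^{u/2}\rfloor$ complete nodal intervals $J_1,\dots,J_N$ in $J$. Let $\psi_j=\psi/\max_{J_j}|\psi|$ on $J_j$ and $\psi_j=0$ elsewhere. Define
\[
\xi=\sum_j\psi_j^2\in C^{1,1}(\pD),\qquad Z=\sum_j\int_{J_j}\psi_j'^2\ge\sum_j\frac4{|J_j|}\ge\frac{2N^2}\pi .
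\]
Then $0\le\xi\le1$ and $\|\xi'\|_{L^2}^2\le4Z$. Testing the equation of $\psi_j$ with $\psi_j$ and adding, we get
\begin{equation}\label{Z}
Z\le C-\frac12\int_{\pD}\Re(z^2Q)\,\xi .
\end{equation}
Let $g\in C^1(\oD)$ be holomorphic, with $\Re g=\xi$ on $\pD$ and $\Im g(0)=0$. The formula for the conjugate function and the maximum principle give
\[
\|g\|_\infty\le1+C\int_0^\pi\min\{1,\sqrt{Zt}\}\frac{dt}t\le C\log(2+Z).
\]
By the Cauchy--Riemann equations and Green's formula,
\[
\int_{\pD}u'\Im g=-\int_{\pD}u\,\partial_\nu\Re g=\int_\D\Re g\,\Delta u-\int_{\pD}\xi\,\partial_\nu u=O(1+\rho).
\]
Take $F=zg$ in \eqref{Poh}, so that $F_{\bar z}=0$, $F\cdot\nu=\xi$ and $F\cdot\tau=\Im g$. Then \eqref{Z} becomes
\[
Z\le C(1+\rho)\log(2+Z)\le C(1+\rho)(1+Z)^{1/3}.
\]
Hence $N^2\le CZ\le C(1+\rho)^{3/2}$.
\end{proof}

For $K<0$ the next lemma is contained in \cite[Theorem 1.4]{LMR}. We give a direct local proof.

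\begin{lemma}\label{barrier}
Let $K(p)<0$, and if $p\in\pD$ let also $h(p)<\sqrt{|K(p)|}$. Then $u_n$ is uniformly bounded from above near $p$.
\end{lemma}

\begin{proof}
Choose $0<k<\sqrt{|K(p)|}$. If $p\in\pD$, choose $k$ and $t\in(0,1)$ so that $h(p)<kt$, and put $x_0=(1-tr)p$. Otherwise put $x_0=p$. Let $b=\frac k{2r}(r^2-|x-x_0|^2)$, so that $b(p)>0$. We claim that $w_n\ge b$ for $r$ small and $n$ large.

If not, $w_n-b$ has a negative minimum at a point of $\oD\cap B_r(x_0)$. If the point is interior, \eqref{w} gives
\[
K_n\ge-\tfrac{2k}rw_n-|\nabla b|^2>-\tfrac{2k}rb-|\nabla b|^2=-k^2 .
\]
If it lies on $\pD$, then $\kappa_nw_n-h_n\le\partial_\nu b\le-kt$, and so $h_n\ge kt-kr/2$. Both conclusions are false for small $r$.
\end{proof}

Suppose now that $\rho_n\to\infty$. We may assume that
\[
\rho_n^{-1}e^{u_n}dx\rightharpoonup\mu,\qquad\rho_n^{-1}e^{u_n/2}d\theta\rightharpoonup\lambda,
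\]
where $\mu+\lambda$ is a probability measure on $\oD$.

\begin{lemma}\label{limit}
The measure $\mu$ is supported on $\pD$, and
\begin{equation}\label{two}
K\mu+h\lambda=0,\qquad K'\mu+2h'\lambda=0 .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: a gradient estimate.} Test \eqref{Pk} with $\min\{1,(t+1-u_n)_+\}$. This gives
\[
\int_{\{t<u_n<t+1\}}|\nabla u_n|^2\le C(1+e^t)\qquad\text{for all }t\in\R .
\]
Let $m_n$ be a median of $\min\{u_n,0\}$ on $\D$. The truncation of $\min\{u_n,0\}-m_n$ at the levels $\pm\sqrt{\rho_n}$ has median zero and Dirichlet integral at most $C\sqrt{\rho_n}$. By Poincar\'e's inequality, the set $Y_n=\{|\min\{u_n,0\}-m_n|\ge\sqrt{\rho_n}\}$ has measure at most $C/\sqrt{\rho_n}$. Adding the levels $t\geq 0$, we obtain for every $M\ge1$
\begin{equation}\label{level}
\int_{\{e^{u_n}<M\}\setminus Y_n}|\nabla u_n|^2\le C(\sqrt{\rho_n}+M).
\end{equation}

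\textbf{Step 2: the first relation.} Take $M=\rho_n^{3/2}$. Since $|\{e^{u_n}\ge M\}|\le\rho_n^{-1/2}$, we see that $\nabla u_n/\rho_n\to0$ in measure. By \eqref{GB}, the convergence holds in $L^q$ for every $q<2$. Dividing the weak form of \eqref{Pk} by $\rho_n$, we get $K\mu+h\lambda=0$ on $\oD$.

\textbf{Step 3: $Q_n/\rho_n\to0$ in $L^1$.} By Step 2, $e^{u_n}/\rho_n\to0$ in $L^1_{\rm loc}$ of the open set $O=\D\cap\{K\ne0\}$, which has full measure by \eqref{N}. Therefore $|\{e^{u_n}\ge\eta\rho_n\}|\to0$ for every $\eta>0$. Using \eqref{level} with $M=\eta\rho_n$ and letting $\eta\to0$, we find that $|\nabla u_n|^2/\rho_n\to0$ in measure.

Let $U_n=\rho_n^{-1}(u_n-\frac1\pi\int_\D u_n)$, which tends to $0$ in $W^{1,1}$. For $\chi\in C^\infty_c(O)$ we have $\Delta(\chi U_n)\to0$ in $L^1$. The weak $(1,1)$ Calder\'on--Zygmund inequality gives $D^2(\chi U_n)\to0$ in measure. Thus $Q_n/\rho_n\to0$ in measure on $\D$. It is bounded in $L^{4/3}$ by \eqref{Qest}, so it tends to $0$ in $L^1$.

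\textbf{Step 4: conclusion.} Let $F$ be smooth with $F\cdot\nu=0$ on $\pD$. Divide \eqref{Poh} by $\rho_n$, and use \eqref{St} and the previous steps:
\[
\int\nabla K\cdot F\,d\mu+2\int h'\,F\cdot\tau\,d\lambda=0 .
\]
Compactly supported fields give $(\nabla K)\mu=0$ in $\D$. Since also $K\mu=0$ there, \eqref{N} implies $\mu(\D)=0$. The second relation in \eqref{two} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mass}]
Suppose that $\rho_n\to\infty$. By \eqref{N}, the circle is covered by the three sets
\[
\{K<0,\ h<\sqrt{|K|}\},\qquad\{h^2+K>0\},\qquad\{h>0,\ h^2+K=0\}.
\]
On the first, $\mu=\lambda=0$ by Lemma \ref{barrier}. On the second, $\lambda=0$ by Lemma \ref{sturm}. Then \eqref{two} gives $K\mu=K'\mu=0$, so $\mu=0$ there by \eqref{N}. On the third, \eqref{two} gives $\lambda=h\mu$ and $(h^2+K)'\mu=0$, so again $\mu=\lambda=0$. This contradicts $(\mu+\lambda)(\pD)=1$.
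\end{proof}

\subsection{The asymptotic profile}

For $\kappa_n=1$ we could now apply \cite{JLMR}. Since we need all $\kappa_n\le1$, we argue directly from the bound $\|Q_n\|_{L^{4/3}}\le C$, which follows from Proposition \ref{mass} and \eqref{Qest}.

\begin{lemma}\label{simple}
Suppose that $y_n\to p\in\oD$ and $u_n(y_n)\to+\infty$. Then there are $x_n\to p$, $\ell_n\to0$ and $r_*>0$ such that
\begin{equation}\label{omega}
c\,\omega_n\le w_n\le C\omega_n\quad\text{in }\oD\cap B_{r_*}(x_n),\qquad\omega_n(x)=\ell_n+\frac{|x-x_n|^2}{\ell_n}.
\end{equation}
The measure $K_ne^{u_n}dx+h_ne^{u_n/2}d\theta$ of this set tends to $2\pi$ or to $4\pi$. In the first case $1-|x_n|=O(\ell_n)$.
\end{lemma}

\begin{proof}
Let $s_n=w_n(y_n)^{1/2}$, let $x_n$ maximize $(s_n-|x-y_n|)/w_n(x)$ on $\oD$, and put $\ell_n=w_n(x_n)$. Then $w_n\ge\ell_n/2$ on $\oD\cap B_{\ell_n/(2s_n)}(x_n)$. Consider $\tilde w_n(y)=w_n(x_n+\ell_ny)/\ell_n$, which equals $1$ at the origin. By the Harnack inequality and elliptic estimates for $\log\tilde w_n$, it converges locally in $C^1$, up to the boundary, to some $\tilde w\ge1/2$. The limit is defined on a plane or a half-plane $\Pi$, and
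\[
\Delta\log\tilde w=K(p)\tilde w^{-2}\ \text{ in }\Pi,\qquad\partial_\nu\tilde w=-h(p)\ \text{ on }\partial\Pi,\qquad\int_\Pi\tilde w^{-2}<\infty .
\]
The rescaled Schwarzian has $L^{4/3}$ norm $O(\ell_n^{1/2})$. Hence $\tilde w_{zz}=0$ by \eqref{Q}, and $\tilde w\in\mathcal P$. Its quadratic coefficient is positive, because $\tilde w>0$ and $\tilde w^{-2}$ is integrable. Computing the flux of $\nabla\log\tilde w$ at infinity, we get
\[
\int_\Pi K(p)\tilde w^{-2}+\int_{\partial\Pi}h(p)\tilde w^{-1}=\begin{cases}2\pi&\text{for a half-plane},\\4\pi&\text{for the plane}.\end{cases}
\]
By dominated convergence, it only remains to prove \eqref{omega}.

Let $r_j=2^j\ell_n$ and $D_j=\D\cap B_{r_j}(x_n)$. Choose $N$ with $r_*<r_N\le2r_*$, and let $m=\sup_{D_N}w_n/\omega_n$. By Lemma \ref{korn} and \eqref{Q}, there are $P_j\in\mathcal P$ with
\[
\|w_n-P_j\|_{L^\infty(D_j)}\le Cr_j^{1/2}\sup_{D_j}w_n\le Cm\,r_j^{5/2}/\ell_n,\qquad0\le j\le N.
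\]
The first inequality for $j=0$ shows that $P_0(x_n+\ell_ny)/\ell_n\to\tilde w$ in $\mathcal P$. Consequently $c\,\omega_n\le P_0\le C\omega_n$ on $\oD$ for large $n$.

Since $P_j-P_{j-1}$ has degree at most two, its bound on $D_{j-1}$ gives, for all $x$,
\[
|P_j-P_{j-1}|(x)\le Cm\,r_j^{1/2}\big(r_j^2+|x-x_n|^2\big)/\ell_n .
\]
For $x\in D_N$ let $k$ be the first index with $x\in D_k$. Then $r_k^2/\ell_n\le4\omega_n(x)$. Summing over $j\le k$, we obtain
\[
|w_n-P_0|(x)\le Cm\,r_*^{1/2}\,\omega_n(x),
\]
with $C$ independent of $r_*$. For small $r_*$ this gives first $m\le C$, and then \eqref{omega}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blow}, first part]
Each point given by Lemma \ref{simple} carries a fixed amount of mass. After finitely many extractions we thus obtain a finite set $S\ne\emptyset$ of such points, outside which $u_n$ is locally bounded from above. By \eqref{GB} and local elliptic estimates, $u_n$ has bounded oscillation on compact subsets of $\oD\setminus S$. By \eqref{omega}, it tends to $-\infty$ there. Hence $\lim2\pi\kappa_n$ is a sum of $\#S$ terms, each equal to $2\pi$ or $4\pi$. As $\kappa_n\le1$, we conclude that $\kappa_n\to1$, that $S=\{p\}$, and that $1-|x_n|=O(\ell_n)$. Moreover, \eqref{omega} holds on all of $\oD$.

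Let $b_n=(1-\ell_n)x_n/|x_n|$. Then $\omega_n$ is comparable to $|1-\bar b_nx|^2/(1-|b_n|^2)$, so $u_n\circ f_{b_n}+2\log|f_{b_n}'|$ is uniformly bounded. It follows that $T_{b_n}u_n$ has bounded mean, bounded Laplacian and bounded normal derivative. It is therefore precompact in $H^1\cap C^0(\oD)$.

Let $a_n$ be a maximum point of $\Psi_{u_n}$. Then $f_{b_n}^{-1}(a_n)$ maximizes $\Psi_{T_{b_n}u_n}$, so it stays in a compact subset of $\D$. Hence $a_n\to p$, and the preceding bounds hold with $a_n$ in place of $b_n$. By \eqref{center}, $T_{a_n}u_n\in X$. Its limit $v\in X$ solves \eqref{P} with the constant curvatures $K(p)$ and $h(p)$.

By \eqref{Qest} the Schwarzian of $v$ vanishes, so $e^{-v/2}=\alpha|x|^2+b\cdot x+\gamma$. The condition $v\in X$ gives $\int_{\pD}(b\cdot x)\log(\alpha+\gamma+b\cdot x)=0$, which forces $b=0$. Now \eqref{w} reads $4\alpha\gamma=K(p)$ and $\gamma-\alpha=h(p)$, where $\gamma>0$ and $\alpha+\gamma>0$. Thus $p\in\Gamma$, $2\gamma=\Phi(p)$ and $v=V_p$. This proves everything except (ii).
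\end{proof}

\subsection{Solutions close to a bubble}

\begin{proposition}\label{red}
Let $(K,h)$ vary in a bounded subset of $C^2\times C^2$, and fix $c_0>0$. There are $\eta,\delta_0>0$ with the following property. Let $0\le\e<\delta_0$, and let $a=(1-\delta)p$, where $0<\delta<\delta_0$, $p\in\pD$ and $K(p)+h_+(p)^2>c_0$. Then:
\begin{itemize}
\item[(i)] $\J_a|_X$ has exactly one critical point $v_a$ with $\|v_a-V_p\|<\eta$. It satisfies $\|v_a-V_p\|\le C(\delta^{1/2}+\e)$, and $E(a)=G(a,v_a)$ is of class $C^2$.
\item[(ii)] If $u_a=T_a^{-1}v_a$, then $a$ is the only critical point of $\Psi_{u_a}$.
\item[(iii)] The function $u_a$ solves \eqref{Pk} if and only if $\nabla E(a)=0$. In that case $\I_\kappa''(u_a)$ and $D^2E(a)$ have the same nullity, and $\operatorname{ind}\I_\kappa''(u_a)=1+\operatorname{ind}D^2E(a)$.
\item[(iv)] $\displaystyle\frac1{8\pi}\nabla E(a)=\frac\e\delta\,p-\nabla\log\Phi(p)+O\Big((\delta^{1/4}+\e)\big(1+\frac\e\delta\big)\Big)$.
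\end{itemize}
\end{proposition}

\begin{proof}
(i) We have $|f_a-p|\le4\delta/\sigma_a$ and $\|1/\sigma_a\|_{L^2(\pD)}\le C\delta^{-1/2}$. Also, $\sigma_a^{-4\e}-1$ and $\sigma_a^{-2\e}-1$ are $O(\e)$ in $L^8(\D)$ and in $L^8(\pD)$. Hence
\begin{equation}\label{data}
\|K_a-K(p)\|_{L^2(\D)}+\|h_a-h(p)\|_{L^2(\pD)}\le C(\delta^{1/2}+\e).
\end{equation}
The functional depends smoothly on $v\in H^1$, on $\kappa$, and on the curvatures in $L^2$. By Lemma \ref{lin}, the Hessian at $V_p$ of the limit functional is nondegenerate on $X$, with index $1$. The pairs $(K(p),\Phi(p))$ lie in a compact set of parameters, so the implicit function theorem applies with uniform constants. It yields $v_a$, and $\J_a''(v_a)|_X$ is nondegenerate with index $1$. Since $G$ and $\partial_vG$ are $C^2$, so are $v_a$ and $E$.

(ii) The function $V_p$ is constant on $\pD$, so $\|\nabla\hat v_a\|_{L^2}\le\eta$. Thus $(1-|z|)^j|D^j\hat v_a(z)|\le C\eta$ for $j=1,2$. For small $\eta$, all critical points of $\Psi_{v_a}$ lie in $B_{1/2}(0)$, where its Hessian is negative definite. So $0$ is its only critical point. It follows that $a$ is the only critical point of $\Psi_{u_a}$, and that it is nondegenerate.

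(iii) The function $v_a$ solves the Euler--Lagrange equation of $\J_a$, up to a linear function of $x$ in the boundary condition. Hence $v_a\in H^3(\D)$. Define $\Lambda:\R^2\times X\to H^1$ by
\[
\Lambda(\dot a,\dot v)=\frac{d}{dt}\Big|_{t=0}u(t),\qquad u(t)=T_{a+t\dot a}^{-1}(v_a+t\dot v).
\]
By \eqref{center}, $\nabla\Psi_{u(t)}(a+t\dot a)=0$. If $\Lambda(\dot a,\dot v)=0$, differentiating this identity gives $D^2\Psi_{u_a}(a)\dot a=0$. Then $\dot a=0$, and so $\dot v=0$. Thus $\Lambda$ is injective. Since it maps $\{0\}\times X$ onto a closed subspace of codimension two, it is an isomorphism.

By \eqref{G}, $\I_\kappa'(u_a)\Lambda(\dot a,\dot v)=\nabla E(a)\cdot\dot a$, which proves the first claim. If $\dot v$ is smooth, $u(t)$ is a $C^2$ curve in $H^1$. By density, at a critical point the Hessian of $G$ on $\R^2\times X$ is the pullback of $\I_\kappa''(u_a)$ by $\Lambda$. After the change of variables $v\mapsto v-v_a$, this Hessian becomes $D^2E(a)\oplus\J_a''(v_a)|_X$.

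(iv) We have $\nabla E(a)=\partial_aG(a,v_a)$. The logarithmic term in \eqref{G} contributes
\[
\frac{16\pi\kappa\e\,a}{1-|a|^2}=8\pi\frac\e\delta\,p\,(1+O(\delta+\e)).
\]
The remaining term is computed in Lemma \ref{exp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blow} (ii)]
By (i) and the uniqueness in Proposition \ref{red}, $T_{a_n}u_n=v_{a_n}$ for large $n$. Hence $\nabla E(a_n)=0$. With $t_n=\e_n/(1-|a_n|)$, the expansion of $\nabla E$ gives $t_np=\nabla\log\Phi(p)+o(1+t_n)$. So $t_n$ is bounded, and the claim follows.
\end{proof}

\section{Proof of the Main Theorems}\label{s5}

\begin{proof}[Proof of Theorem \ref{degree}]
\textbf{Step 1: compactness.} If $\e_n=0$, Theorem \ref{blow} shows that blow-up produces a point $p\in\Gamma$ with $\nabla\Phi(p)=0$. So the solutions of \eqref{P} form a compact set, and they remain bounded for curvatures close to $(K,h)$. Hence $d_1$ is defined and locally constant on the admissible pairs. The right-hand side of the degree formula is locally constant too, by Lemma \ref{open} and \eqref{N}.

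\textbf{Step 2: reduction to generic curvatures.} Fix $h$ and $\kappa$. The map $(u,K)\mapsto\nabla\I_\kappa(u)$ is smooth, and Fredholm of index zero in $u$. Its differential is onto: if $\varphi$ is orthogonal to the range, then $\int_\D\dot Ke^u\varphi=0$ for all $\dot K\in C^2(\oD)$. By the Sard--Smale theorem, there is a residual set of $K$ for which all solutions of \eqref{Pk} are nondegenerate, for every $\e\in\{0,\frac12,\frac13,\dots\}$. This proves the assertion on the number of solutions.

On $\Gamma$ we have $K=\Phi^2-2h\Phi$. Hence any small compactly supported perturbation of $\Phi|_\Gamma$ comes from a small perturbation of $K$. So the $K$ for which $\Phi|_\Gamma$ is a Morse function are open and dense among the admissible ones. By Step 1, we may assume that $K$ has both generic properties.

\textbf{Step 3: the escaping solutions.} Let $p_1,\dots,p_N$ be the zeros of $\partial_\tau\Phi$ in $\Gamma^+$. Choose small open arcs $J_i\ni p_i$ with disjoint closures in $\Gamma^+$, and numbers $t_0,t_1$ with $0<t_0<\partial_\nu\log\Phi<t_1$ on every $\overline{J_i}$. For small $\e=1/j$, set
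\[
\Omega_i=\{(1-\e/t)\,p:\ t_0<t<t_1,\ p\in J_i\}.
\]
Let $B_R\subset H^1$ be an open ball containing all solutions of \eqref{P}. For small $\e$, $\nabla\I_\kappa$ has no zeros on $\partial B_R$ and has degree $d_1$ on $B_R$. We claim that $a\mapsto u_a$ is a bijection from the critical points of $E$ in $\bigcup_i\Omega_i$ onto the solutions of \eqref{Pk} outside $B_R$.

It is injective by Proposition \ref{red} (ii). Solutions in $B_R$ are uniformly bounded, so the maximum points of their functions $\Psi_u$ stay in a compact subset of $\D$. Hence $u_a\notin B_R$ for $a\in\Omega_i$ and small $\e$. Finally, let $u_n\notin B_R$ be solutions with $\e_n\to0$. No subsequence is bounded from above, for otherwise we would obtain a solution of \eqref{P} outside $B_R$. So Theorem \ref{blow} applies. Its limit point satisfies $\partial_\tau\Phi(p)=0$ and $\partial_\nu\Phi(p)\ge0$, so it is one of the $p_i$. For large $n$ we then have $a_n\in\Omega_i$ and $u_n=u_{a_n}$. This proves the claim.

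\textbf{Step 4: the count.} Use on $\Omega_i$ the positively oriented coordinates $(t,p)$ and frame $(\nu,\tau)$. By Proposition \ref{red} (iv), as $\e\to0$,
\[
\frac1{8\pi}\nabla E\longrightarrow\big(t-\partial_\nu\log\Phi(p),\ -\partial_\tau\log\Phi(p)\big)\quad\text{uniformly}.
\]
Therefore $\deg(\nabla E,\Omega_i,0)=-\sgn\Phi''(p_i)$, and these degrees add up to $\iota$. By Step 2 and Proposition \ref{red} (iii), each critical point $a$ of $E$ is nondegenerate, and the local degree of $\nabla\I_\kappa$ at $u_a$ is $-\sgn\det D^2E(a)$. It follows that $d_+=d_1-\iota$. Theorem \ref{sub} completes the proof, since $\iota=0$ when $\Gamma=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mp}]
\textbf{Step 1: the energy of the bubbles.} The energy of $V_{k,\phi}$, computed with its own curvatures $k$ and $h_\phi$, is
\[
\beta(\phi)=-8\pi\big(1+\log(\phi/2)\big).
\]
Indeed, this holds for $(k,\phi)=(0,2)$, and the differential of the energy is $-2A_\phi\,dk-4L_\phi\,dh_\phi=-8\pi\,d\phi/\phi$.

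Now fix $k=K(p)<0$. With the constant curvatures $K(p)$ and $h(p)$, the energy of $V_{k,\phi}$ is
\[
j(\phi)=\beta(\phi)+4(h_\phi-h(p))L_\phi,\qquad\text{and}\qquad \frac{dj}{d\phi}=4(h_\phi-h(p))\frac{dL_\phi}{d\phi}.
\]
On $(\sqrt{|k|},\infty)$, $h_\phi$ increases from $\sqrt{|k|}$ to $\infty$, while $L_\phi$ decreases from $\infty$ to $0$. So $j$ has a strict global maximum at $\Phi(p)$, and it tends to $-\infty$ at both ends.

\textbf{Step 2: a low path.} Let $L(u)=\int_{\pD}e^{u/2}$. The Lebedev--Milin inequality \cite{OPS} states that $\int_\D|\nabla u|^2+4\int_{\pD}u\ge16\pi\log(L(u)/2\pi)$. Since $K<0$, it shows that $m=\inf_{L(u)=1}\I_1(u)$ is finite. Choose $\phi_0<\Phi(p)<\phi_1$ with $L_{\phi_0}>1>L_{\phi_1}$ and $j(\phi_0),j(\phi_1)<m$.

Take $\e=0$ and $a=(1-\delta)p$, and consider the path $\gamma(\phi)=T_a^{-1}V_{k,\phi}$, $\phi\in[\phi_0,\phi_1]$. Note that $L(\gamma(\phi))=L_\phi$. The mean of $h\circ f_a$ on $\pD$ is $H(a)$. Moreover,
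\[
K\circ f_a=K(a)+\nabla K(a)\cdot(f_a-a)+O(\delta^2/\sigma_a^2),
\]
and the linear term integrates to zero against radial functions. Hence, uniformly in $\phi$,
\[
\I_1(\gamma(\phi))=j(\phi)+\delta\big(2A_\phi\,\partial_\nu K(p)+4L_\phi\,\partial_\nu H(p)\big)+o(\delta).
\]
By \eqref{grad}, the coefficient of $\delta$ is negative for $\phi$ near $\Phi(p)$. Fix $\delta$ so small that $\max_\gamma\I_1<\beta(\Phi(p))$, and that $\I_1<m$ at both ends of $\gamma$.

\textbf{Step 3: approximate solutions.} Take $\zeta\in C^\infty(0,\infty)$ with $\zeta\ge0$, $\zeta(0^+)=\infty$, $|s\zeta'(s)|\le1$, and $\zeta(s)=0$ for $s\ge1/\max h$. The functional
\[
\mathcal B(u)=\int_\D\Big(\frac12|\nabla u|^2+e^u\Big)+\zeta(L(u))
\]
is nonnegative and coercive. Let $c_t$ be the mountain-pass level of $\I_1+t\mathcal B$ over the paths joining the ends of $\gamma$. For small $t>0$, $c_t\ge m$ exceeds the values at both ends, and
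\begin{equation}\label{low}
\limsup_{t\to0}c_t<\beta(\Phi(p)).
\end{equation}
Under these conditions, Struwe's monotonicity trick in the form of \cite[Theorem 1.1]{Je} gives a bounded Palais--Smale sequence at the level $c_t$ for almost every small $t$. The gradient is a compact perturbation of $(1+t)\,\mathrm{Id}$, so we obtain a critical point $u_t$ at that level.

Testing with the constant $1$ gives $2L(u_t)\max h\ge4\pi-t/2$. Thus $\zeta$ vanishes near $L(u_t)$. Therefore $u_t$ solves \eqref{Pk} with $\kappa=1/(1+t)$ and curvatures $\kappa(K-t/2)$ and $\kappa h$. Its energy for these data is $\kappa c_t$.

\textbf{Step 4: compactness.} Let $t\to0$ along such values. If $u_t$ blew up, Theorem \ref{blow}, \eqref{G} and \eqref{data} would give a point $q\in\Gamma$ with
\[
\liminf c_t\ge\beta(\Phi(q))\ge\beta(\Phi(p)).
\]
Here we used that the logarithmic term in \eqref{G} is nonnegative. This contradicts \eqref{low}. So $u_t$ is bounded from above, and a subsequence converges to a solution of \eqref{P}.
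\end{proof}

\appendix
\section{}

We prove here the two facts used in Proposition \ref{red}. The description of the kernel in the first one is known, see \cite[Lemma 2.3]{JLMR}.

\begin{lemma}\label{lin}
Let $V=V_{k,\phi}$. The quadratic form
\[
\psi\mapsto\int_\D\big(|\nabla\psi|^2-2ke^V\psi^2\big)-\int_{\pD}h_\phi e^{V/2}\psi^2
\]
is nondegenerate on $X$ and has index $1$ there.
\end{lemma}

\begin{proof}
Let $t(r)=(\phi^2-kr^2)/(\phi^2+kr^2)$. Then $r\,\partial_rt=t^2-1$, $kr^2e^V=1-t^2$, and $h_\phi e^{V/2}=t(1)$ on $\pD$. In the Fourier mode $m\ge0$, the regular solution of $-\Delta\psi=2ke^V\psi$ has radial part $g=r^m(m+t)$, and
\[
\partial_rg(1)-t(1)g(1)=m^2-1 .
\]
So the kernel in $H^1$ is spanned by $x_1(1+t)$ and $x_2(1+t)$. As $1+t(1)>0$, it is a complement of $X$. Hence the form is nondegenerate on $X$, and its index is constant on the connected set of parameters $(k,\phi)$. For $k=0$ the form is $\int_\D|\nabla\psi|^2-\int_{\pD}\psi^2$, whose index is $1$.
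\end{proof}

\begin{lemma}\label{exp}
In the setting of Proposition \ref{red},
\[
(\partial_a\J_a)(v_a)=-8\pi\nabla\log\Phi(p)+O\big(\delta^{1/4}+\e\delta^{-1/4}\big).
\]
\end{lemma}

\begin{proof}
Let $\partial_b$ be the derivative with respect to $a$ in a unit direction $b$. The function $\partial_bf_a=(b-\bar bzf_a)/(1+\bar az)$ is holomorphic, equals $b$ at $z=0$, and is bounded by $2/\sigma_a$. Moreover,
\[
\partial_bh_a=\sigma_a^{-2\e}\big(\partial_b(h\circ f_a)+O(\e/\sigma_a)\big),\qquad\partial_bK_a=\sigma_a^{-4\e}\big(\partial_b(K\circ f_a)+O(\e/\sigma_a)\big).
\]
We have $\|1/\sigma_a\|_{L^{4/3}(\pD)}\le C\delta^{-1/4}$ and $\|1/\sigma_a\|_{L^{4/3}(\D)}\le C$. By Proposition \ref{red} (i),
\[
\|\sigma_a^{-2\e}e^{v_a/2}-e^{V_p/2}\|_{L^4(\pD)}+\|\sigma_a^{-4\e}e^{v_a}-e^{V_p}\|_{L^4(\D)}\le C(\delta^{1/2}+\e).
\]
By H\"older's inequality, $(\partial_b\J_a)(v_a)$ equals, up to the stated error,
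\[
-2\int_\D e^{V_p}\,\nabla K(f_a)\cdot\partial_bf_a-4\int_{\pD}e^{V_p/2}\,\partial_b(h\circ f_a).
\]
Let $\phi=\Phi(p)$. Since $V_p$ is constant on $\pD$ and $H\in C^{1,1/2}(\oD)$, the boundary integral is
\[
L_\phi\nabla H(a)\cdot b=L_\phi\nabla H(p)\cdot b+O(\delta^{1/2}).
\]
In the interior integral, replacing $\nabla K(f_a)$ by $\nabla K(p)$ costs at most $C\delta\int_\D\sigma_a^{-2}=O(\delta|\log\delta|)$. As $V_p$ is radial, the mean value property then gives $A_\phi\nabla K(p)\cdot b$. We conclude by \eqref{grad}.
\end{proof}

\end{document}
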